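\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\soc}{soc}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\cE}{\mathcal{E}}
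\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Stable cohomology and the Auslander-Reiten conjecture]{Stable cohomology, syzygies of the residue field, and the Auslander-Reiten conjecture beyond Burch rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Auslander-Reiten conjecture, stable cohomology, syzygies of the residue field, Burch ring, dominant ring, polyhedral product.}
\subjclass[2020]{Primary 13D07, 13D02; Secondary 13D09, 13F55, 13H10}

\begin{abstract}
We prove the Auslander-Reiten conjecture for every commutative Noetherian local ring $R$, with residue field $k$, whose stable cohomology algebra $\widehat{\Ext}_R(k,k)$ is not a trivial extension of $\Ext_R(k,k)$. This covers every ring over which some syzygy of $k$ is decomposable or is a direct summand of another one, and hence all Burch rings, Golod rings and quasi-fiber products. For such rings we also obtain uniform dominance and an explicit finite range of Ext modules that detects freeness. The theorem reaches further: it applies to polyhedral products of arbitrary graded algebras over any simplicial complex with a non-zero cup product in positive degrees. Among these are Artinian rings over which all syzygies of $k$ are indecomposable and none is a summand of another.
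\end{abstract}

\maketitle

\section{Motivation: Two conjectures and the residue field}

This paper concerns the commutative local form of a problem that Auslander and Reiten posed for Artin algebras in \cite{AR}.

\begin{conjecture}[Auslander-Reiten]\label{ARC}
A finitely generated module $M$ over a commutative Noetherian local ring $R$ is free whenever $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$.
\end{conjecture}

Taking $M$ to be a canonical module gives the following special case, studied in \cite{ABS}.

\begin{conjecture}[Tachikawa]\label{TC}
A Cohen-Macaulay local ring $R$ with canonical module $\omega_R$ is Gorenstein whenever $\Ext^i_R(\omega_R,R)=0$ for all $i>0$.
\end{conjecture}

A counterexample to the original problem for Artin algebras was announced in September 2026 \cite{OAI}. As far as we know, the two commutative statements are open.

One line of positive results rests on the behavior of the residue field $k$. Holanda and Miranda-Neto \cite[Theorem 4.5]{HM} proved Conjecture \ref{ARC} for Cohen-Macaulay Burch rings. They used a theorem of Dao, Kobayashi and Takahashi \cite{DKT} which, together with \cite{AINS2}, in fact covers all Burch rings. The conjecture is also known for Golod rings \cite{Jo,AINS2}, for quasi-fiber products \cite{NT}, and for Takahashi's dominant rings \cite{Ta1}. Burch rings and quasi-fiber products are uniformly dominant \cite{Ta2,KT}, and Kobayashi and Mifune \cite{KM} recently showed that Golod rings are too. Over a singular ring in any of these three classes, some syzygy of $k$ is a direct summand of another one. Cuong and Kobayashi \cite{CK} proved Conjecture \ref{TC} for Cohen-Macaulay rings with this last property, and suggested that such rings should be Tor-friendly.

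Our main result, Theorem \ref{main}, needs neither a direct summand nor the Cohen-Macaulay property:

\medskip
\noindent\emph{Conjecture \ref{ARC} holds for every local ring $R$ whose stable cohomology algebra $\widehat{\Ext}_R(k,k)$ is not a trivial extension of $\Ext_R(k,k)$.}
\medskip

\noindent The hypothesis holds for the rings of \cite{CK}, and also as soon as a single syzygy of $k$ is decomposable. In these cases we prove that $R$ is uniformly dominant and Tor-friendly, and that an explicit finite set of Ext modules detects freeness (Corollary \ref{dominant} and Theorems \ref{window} and \ref{effective}). We claim no novelty for the dominance of Burch rings, quasi-fiber products or Golod rings, and our treatment of the rings of \cite{CK} may overlap with \cite{KM}. The main theorem is strictly more general than all of these cases. Theorem \ref{polyhedral} verifies its hypothesis for polyhedral products of arbitrary graded algebras, and Example \ref{torus} exhibits an Artinian one over which no syzygy of $k$ decomposes or is a summand of another.

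The technical core is in Section \ref{sec-fact}. There we show that a stable class of negative degree factors through the tensor product of a fixed perfect complex with \emph{any} module of infinite projective dimension. This extends an idea from \cite[Section 7]{DKT}, where a module is modified until $k$ splits off its second syzygy. The study of negative products goes back to Benson and Carlson \cite{BC} for finite groups, and to Avramov and Veliche \cite{AV} for local rings. Section \ref{sec-crit} turns the factorization into finiteness criteria, and Section \ref{sec-conj} applies them to the two conjectures. Section \ref{sec-more} supplies two families of rings for which the hypothesis can be checked directly.

\medskip

\noindent{\it Conventions and some notations.} Rings are commutative and Noetherian, $(R,\m,k)$ is local, and \emph{singular} means not regular. A \emph{finite} module is a finitely generated one. Unadorned tensor products are over $R$. Complexes are graded homologically, $X[1]_i=X_{i-1}$, and $\sup X$ is the top degree in which $X$ has homology. We write $\D(R)$ for the derived category of complexes with finite total homology, and $\Dsg(R)$ for its quotient by the perfect complexes. A perfect complex $P$ is always represented by a bounded complex of finite free modules; the functor $-\otimes P$ acts on both categories. For a complex $G$, the symbols $G_{\le j}$, $G_{<j}$ denote the evident subcomplexes, and $G_{>j}$, $G_{\ge j}$ the corresponding quotients. The letter $F$ is reserved for the minimal free resolution of $k$. We write $\Omega^nM$ for the $n$th syzygy of $M$, and $\Omega^n=\Omega^nk$.

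\section{Factorization of stable classes (and first applications)}\label{sec-fact}

Since $F_{\ge b}\simeq\Omega^b[b]$, for each $b\ge0$ there is an exact triangle
\begin{equation}\label{triangle}
F_{<b}\xrightarrow{\ \varepsilon_b\ }k\xrightarrow{\ \pi_b\ }\Omega^b[b]\xrightarrow{\ \delta_b\ }F_{<b}[1].
\end{equation}
All later results depend on the following theorem.

\begin{theorem}\label{factorization}
Let $X$ be an object of $\D(R)$ with minimal free resolution $G$. Let $b\ge1$ and $c$ be integers, and let $\alpha\colon k\to\Omega^b[b-c]$ be a morphism in $\D(R)$. Suppose that
$$G_j\ne0\quad\mbox{and}\quad j>\sup X+b-c.$$
Then there is $u\in\Ext^{-c}_R(k,k)$ such that $\alpha-\pi_b[-c]\circ u$ factors in $\D(R)$ through
$$(G_{>j}\otimes F_{<b})[-j-c].$$
In particular, if $c>0$ then $\alpha$ itself factors through this complex.
\end{theorem}

\begin{proof}
Put $P=F_{<b}$ and $Q=G_{\le j}$, and choose a surjection $G_j\to R$. It defines a chain map $g\colon Q\to R[j]$, because $Q$ vanishes above degree $j$. It also defines a chain map $\bar g\colon G\to k[j]$, because $G$ is minimal. The left square below commutes, so it extends to a morphism of exact triangles
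$$\xymatrix@C=2.6em{
Q\otimes P\ar[r]\ar[d]_{g\otimes P} & G\otimes P\ar[r]\ar[d]_{\bar g\otimes\varepsilon_b} & G_{>j}\otimes P\ar[r]^-{\partial}\ar[d]_{h} & (Q\otimes P)[1]\ar[d]^{(g\otimes P)[1]}\\
P[j]\ar[r]^{\varepsilon_b[j]} & k[j]\ar[r]^-{\pi_b[j]} & \Omega^b[b+j]\ar[r]^-{\pm\delta_b[j]} & P[j+1].}$$

Set $\beta=\delta_b[-c]\circ\alpha\colon k\to P[1-c]$. The complex $Q\otimes k$ has zero differential, so $g\otimes k$ has a section $e\colon k[j]\to Q\otimes k$. Consider the morphism
$$(Q\otimes\beta)\circ e\colon k[j]\longrightarrow(Q\otimes P)[1-c].$$
Its composite with the map to $(G\otimes P)[1-c]$ is zero, because the homology of the latter complex lies in degrees at most $\sup X+b-c<j$. Hence there is $\gamma\colon k[j]\to(G_{>j}\otimes P)[-c]$ with $\partial\gamma=(Q\otimes\beta)e$. Omitting shifts from the names of morphisms, we get
$$\delta_bh\gamma=\pm(g\otimes P)(Q\otimes\beta)e=\pm(R[j]\otimes\beta)(g\otimes k)e=\pm\beta=\pm\delta_b\alpha.$$
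After changing the sign of $\gamma$ if necessary, $\delta_b(\alpha-h\gamma)=0$. By \eqref{triangle}, $\alpha-h\gamma=\pi_bu$ for some $u\colon k\to k[-c]$. This is the assertion.
\end{proof}

The next lemma converts a factorization into a splitting. It uses the duality between $\Ext^n_R(k,k)$ and $\Tor_n^R(k,k)$, which plays a similar role in \cite[Section 3]{Fe}.

\begin{lemma}\label{splitting}
Let $0\ne u\in\Ext^n_R(k,k)$. If $u\colon k\to k[n]$ factors through an object $Y$ in $\D(R)$ $($resp.\ in $\Dsg(R))$, then $k[n]$ is a direct summand of $Y\otimes F_{\le n}$ in $\D(R)$ $($resp.\ in $\Dsg(R))$.
\end{lemma}

\begin{proof}
Put $P=F_{\le n}$, and let $p\colon k[n]\otimes P\to k[n]$ be induced by the augmentation $\varepsilon\colon F\to k$. Represent $u$ by a chain map $\tilde u\colon F\to k[n]$. Then $p\circ(u\otimes P)$ is represented by
$$F\otimes P\hookrightarrow F\otimes F\xrightarrow{F\otimes\varepsilon}F\otimes k\xrightarrow{\tilde u\otimes k}k[n].$$
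The first two maps are bijective on $H_n$, and the third is non-zero on $H_n(F\otimes k)=F_n\otimes k$. Since $k\otimes P$ has zero differential, there is thus $s\colon k[n]\to k\otimes P$ such that $p(u\otimes P)s$ is a non-zero endomorphism of $k[n]$ in $\D(R)$. Such an endomorphism is invertible. In either category it factors through $Y\otimes P$.
\end{proof}

We now pass to the singularity category. If $G$ is the minimal free resolution of $Y$, every morphism from a perfect complex to $Y$ factors through some $G_{<b}$. This gives the standard formula
\begin{equation}\label{colim}
\Hom_{\Dsg(R)}(X,Y)=\varinjlim_b\Hom_{\D(R)}(X,G_{\ge b}).
\end{equation}

\begin{definition}
Put $\cE=\Ext_R(k,k)$. The \emph{stable cohomology algebra} of $R$ (see \cite{AV}) is
$$\cS=\widehat{\Ext}_R(k,k)=\bigoplus_{n\in\mathbb Z}\Hom_{\Dsg(R)}(k,k[n]).$$
Let $\cN$ be the two-sided ideal of $\cS$ generated by $\cS^{<0}$. We say that $\cS$ is a \emph{trivial extension} of $\cE$ if the natural map $\cE\to\cS$ is injective and $\cS=\cE\oplus\mathcal W$ for a graded two-sided ideal $\mathcal W$ with $\mathcal W^2=0$.
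\end{definition}

\begin{corollary}\label{structure}
Let $R$ be singular.
\begin{itemize}
\item[(i)] For each homogeneous $\alpha\in\cS^{<0}$ there is a perfect complex $P$ with the following property: for every non-perfect $X\in\D(R)$ and all $j\gg0$, the class $\alpha$ factors in $\Dsg(R)$ through $(X\otimes P)[-j]$.
\item[(ii)] The map $\cE\to\cS$ is injective, and $\cS=\cE+\cN$.
\item[(iii)] If $\cE\cap\cN\ne0$, then $\cN=\cS$.
\item[(iv)] The algebra $\cS$ is a trivial extension of $\cE$ if and only if $\cN^2=0$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{colim}, an element of $\cS^{-c}$ is represented by a morphism $k\to\Omega^b[b-c]$ for some $b\ge1$.

(i) Let $G$ be the minimal free resolution of $X$. Then $G_j\ne0$ for all $j\gg0$, and $G_{>j}\cong X$ in $\Dsg(R)$. Apply Theorem \ref{factorization}, with $P=F_{<b}$.

(ii) Injectivity is known (see \cite{Ma,AV}); it also follows from Lemma \ref{splitting} with $Y=0$, since $k\ne0$ in $\Dsg(R)$. Given $\sigma\in\cS^{-c}$, apply Theorem \ref{factorization} with $X=k$ and $j\gg0$. It yields $u\in\cE$ such that $\sigma-u$ factors in $\Dsg(R)$ through $(k\otimes F_{<b})[-j-c]$. This is a finite direct sum of objects $k[p]$ with $p<0$, so $\sigma-u\in\cN$.

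(iii) Let $0\ne u\in\cE^n\cap\cN$. By (i) with $X=k$, the class $u$ factors through a finite direct sum $Y$ of objects $k[p]$ with $p<0$. By Lemma \ref{splitting}, $k$ is a direct summand of $(Y\otimes F_{\le n})[-n]$, which is again such a sum. Hence $1\in\cN$.

(iv) If $\cN^2=0$ then $\cN\ne\cS$, so $\cS=\cE\oplus\cN$ by (ii) and (iii). Conversely, any graded ideal $\mathcal W$ complementary to $\cE$ contains $\cS^{<0}$, and hence contains $\cN$.
\end{proof}

Recall from \cite{Ta2} that $R$ is \emph{uniformly dominant} if there is an integer $r$ such that $k$ can be built from each non-zero object of $\Dsg(R)$ using finite direct sums, summands, shifts, and at most $r$ cones.

\begin{corollary}\label{dominant}
If $\cN=\cS$, then $R$ is uniformly dominant.
\end{corollary}

\begin{proof}
We may assume that $R$ is singular. Write $1=\sum_i\sigma_i\alpha_i\tau_i$ with homogeneous factors and $\alpha_i\in\cS^{<0}$. Let $W$ be the direct sum of the perfect complexes attached to the $\alpha_i$ in Corollary \ref{structure}(i). For every non-zero $X$ in $\Dsg(R)$, the object $k$ is a summand of a finite direct sum of shifts of $X\otimes W$. The number of cones needed to build $X\otimes W$ from $X$ is bounded by the number of non-zero terms of $W$.
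\end{proof}

The following elementary condition forces $\cN=\cS$.

\begin{definition}
Let $0\le a\le b$. We say that $R$ satisfies $(\mathrm D_{a,b})$ if there is an $R$-linear map $\varphi\colon\Omega^a\to\Omega^b$ such that $\varphi\otimes k$ is non-zero in case $a<b$, and is not a scalar multiple of the identity in case $a=b$. Note that this forces $b\ge1$.
\end{definition}

\begin{remark}\label{Dexamples}
If $\Omega^n$ is decomposable, the projection onto a proper non-zero summand shows that $(\mathrm D_{n,n})$ holds. If $a<b$ and one of $\Omega^a$, $\Omega^b$ is a non-zero direct summand of the other, the inclusion or the projection shows that $(\mathrm D_{a,b})$ holds.
\end{remark}

\begin{theorem}\label{summand}
Suppose that $R$ satisfies $(\mathrm D_{a,b})$. Let $M$ be a finite $R$-module and let $a<j\le\pd_RM$. Then $k[b-1]$ is a direct summand of
$$\Omega^{j+1}M\otimes F_{<b}\otimes F_{\le a}$$
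in $\D(R)$. Moreover, $a\ge\depth R$ and $\cN=\cS$.
\end{theorem}

\begin{proof}
Put $c=b-a$, and apply Theorem \ref{factorization} to $X=M$ and $\alpha=\varphi[a]\circ\pi_a$. The class $u$ is zero if $c>0$, and is multiplication by some $\lambda\in R$ if $c=0$. Set $\psi=\varphi$ in the first case and $\psi=\varphi-\lambda$ in the second. As $G_{>j}\simeq\Omega^{j+1}M[j+1]$, we find that
\begin{equation}\label{Y}
\psi[a]\circ\pi_a\quad\mbox{factors through}\quad Y=(\Omega^{j+1}M\otimes F_{<b})[1-c].
\end{equation}
By hypothesis $\psi\otimes k\ne0$, so $f\psi\ne0$ for some $f\colon\Omega^b\to k$. The class $(f\psi)[a]\circ\pi_a\in\Ext^a_R(k,k)$ is represented by the non-zero map $F_a\to\Omega^a\to k$. It is therefore non-zero, by minimality of $F$. Lemma \ref{splitting} shows that $k[a]$ is a summand of $Y\otimes F_{\le a}$, which is the first claim.

If $\depth R>a$, there is a module $M$ with $\pd_RM=a+1$. Taking $j=a+1$ would make $k[b-1]$ a summand of $0$, so $a\ge\depth R$.

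If $R$ is regular then $\cS=0=\cN$. Otherwise take $M=k$. Since $\Omega^{j+1}\cong k[-j-1]$ in $\Dsg(R)$, the object $k$ is there a summand of a finite direct sum of objects $k[p]$ with $p\le a-1-j<0$. Thus $1\in\cN$.
\end{proof}

\section{Finiteness criteria over local rings}\label{sec-crit}

We first treat vanishing in all large degrees, under the hypothesis of the main theorem. We then treat vanishing in a finite range, under $(\mathrm D_{a,b})$.

\subsection{Eventual vanishing}

\begin{theorem}\label{orthogonal}
Suppose that $\cS$ is not a trivial extension of $\cE$. Let $X,Y\in\D(R)$ satisfy
$$\Ext^i_R(X,Y)=0=\Ext^i_R(X,R)\quad\mbox{for all}\quad i\gg0.$$
Then $X$ or $Y$ is perfect.
\end{theorem}

\begin{proof}
Assume that neither is perfect, so that $R$ is singular. Let $G$ be the minimal free resolution of $Y$. For all $b$ and $n$ there is an exact sequence
$$\Ext^n_R(X,Y)\longrightarrow\Ext^n_R(X,G_{\ge b})\longrightarrow\Ext^{n+1}_R(X,G_{<b}).$$
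The last term vanishes if $\Ext_R^{n+1+p}(X,R)=0$ for all $p$ with $G_p\ne0$. As $G$ is bounded below, both outer terms vanish for $n\gg0$, with a bound independent of $b$. By \eqref{colim}, $\Hom_{\Dsg(R)}(X,Y[n])=0$ for $n\gg0$. Hence, for any perfect complexes $P$ and $P'$,
\begin{equation}\label{stablevanishing}
\Hom_{\Dsg(R)}(X\otimes P,(Y\otimes P')[n])=0\quad\mbox{for all}\quad n\gg0.
\end{equation}

Let $\alpha,\beta\in\cS^{<0}$ and $\sigma\in\cS$ be homogeneous. By Corollary \ref{structure}(i), $\beta$ factors through a shift of some $Y\otimes P'$; we fix this factorization. By the same result, there is $P$ such that $\alpha$ factors through $(X\otimes P)[-j]$ for all $j\gg0$. So the composite $\beta\sigma\alpha$ factors through a morphism
$$(X\otimes P)[-j]\longrightarrow(Y\otimes P')[s],$$
with $s$ independent of $j$. For large $j$ this morphism is zero by \eqref{stablevanishing}. The products $\beta\sigma\alpha$ generate the ideal $\cN^2$, so $\cN^2=0$. This contradicts Corollary \ref{structure}(iv).
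\end{proof}

The following consequence extends \cite[Corollary 4.4]{HM}.

\begin{corollary}\label{Gregular}
Suppose that $\cS$ is not a trivial extension of $\cE$ and that $R$ is not Gorenstein. If $M$ is a finite $R$-module with $\Ext^i_R(M,R)=0$ for all $i\gg0$, then $\pd_RM<\infty$. In particular, every totally reflexive $R$-module is free.
\end{corollary}

\begin{proof}
Let $Y$ be the Koszul complex on a generating set of $\m$, tensored with the injective hull of $k$. It is a bounded complex of injective modules with non-zero homology of finite length. Hence $Y\in\D(R)$ and $\Ext^i_R(M,Y)=0$ for $i\gg0$. For every perfect complex $P$ there is a natural isomorphism
\begin{equation}\label{kunneth}
\mathbf{R}\Hom_R(k,P)\simeq\mathbf{R}\Hom_R(k,R)\otimes_k(k\otimes P).
\end{equation}
If $Y$ were perfect, this would force $\Ext^i_R(k,R)=0$ for $i\gg0$, and $R$ would be Gorenstein. So $M$ is perfect by Theorem \ref{orthogonal}.
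\end{proof}

\subsection{Vanishing in a finite range}

When $R$ satisfies $(\mathrm D_{a,b})$ by means of $\varphi$, we put
\begin{equation}\label{width}
w=\begin{cases}b&\mbox{if $a<b$ and $\varphi$ is split injective,}\\ a+b&\mbox{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{window}
Suppose that $R$ satisfies $(\mathrm D_{a,b})$. Let $M$ and $N$ be finite $R$-modules with $\pd_RM>a$, and let $l\ge a+3$.
\begin{itemize}
\item[(i)] If $\Tor_i^R(M,N)=0$ for $i=l,\ldots,l+w-1$, then $\pd_RN\le l-3$.
\item[(ii)] If $\Ext^i_R(M,N)=0$ for $i=l,\ldots,l+w-1$, then $\Ext^{l-2}_R(k,N)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $L=\Omega^{a+2}M$ and $r=l-2>a$. We claim that there is a complex $Z$, finitely filtered by direct sums of the complexes $L[q]$ with $a+1-w\le q\le a$, such that $\Tor_r^R(k,N)$ is a subquotient of $\Tor_r^R(Z,N)$ and $\Ext^r_R(k,N)$ is a subquotient of $\Ext^r_R(Z,N)$.

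If $w$ is given by the second line of \eqref{width}, take $Z=(L\otimes F_{<b}\otimes F_{\le a})[1-b]$. It has $k$ as a direct summand, by Theorem \ref{summand} with $j=a+1$.

If $w$ is given by the first line, take $Z=(L\otimes F_{<b})[a+1-b]$. By \eqref{Y}, the morphism $\varphi[a]\circ\pi_a$ factors through $Z$. Now $\pi_a$ induces isomorphisms on $\Tor^R_r(-,N)$ and $\Ext_R^r(-,N)$, because $r>a$. As $\varphi$ is split injective, $\varphi[a]\circ\pi_a$ induces an injection on the first functor and a surjection on the second. This proves the claim.

For $q$ in the stated range we have $r-q\ge1$, so
$$\Tor_r^R(L[q],N)=\Tor^R_{r-q}(L,N)\cong\Tor^R_{l+a-q}(M,N),$$
and likewise for Ext. The index $l+a-q$ runs from $l$ to $l+w-1$. Hence $\Tor^R_{l-2}(k,N)=0$ in (i), and $\Ext_R^{l-2}(k,N)=0$ in (ii).
\end{proof}

In particular, a ring satisfying some $(\mathrm D_{a,b})$ is \emph{Tor-friendly}: if $\Tor_i^R(M,N)=0$ for all $i\gg0$, then $M$ or $N$ has finite projective dimension. By Remark \ref{Dexamples}, this confirms the expectation expressed in \cite[Section 2]{CK}.

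\section{Applications to the Auslander-Reiten and Tachikawa conjectures}\label{sec-conj}

\begin{theorem}\label{main}
Let $R$ be a local ring such that $\widehat{\Ext}_R(k,k)$ is not a trivial extension of $\Ext_R(k,k)$. This is the case if $R$ satisfies some $(\mathrm D_{a,b})$, for instance if some syzygy of $k$ is decomposable or is a non-zero direct summand of another one. If $M$ is a finite $R$-module with
$$\Ext^i_R(M,M\oplus R)=0\quad\mbox{for all}\quad i\gg0,$$
then $\pd_RM<\infty$. In particular, Conjectures \ref{ARC} and \ref{TC} hold for $R$.
\end{theorem}

\begin{proof}
If $R$ is regular, then $\cS=0$ is not a trivial extension of $\cE$. If $R$ is singular and satisfies $(\mathrm D_{a,b})$, then $\cN^2=\cS\ne0$ by Theorem \ref{summand}. Together with Corollary \ref{structure}(iv) and Remark \ref{Dexamples}, this justifies the second sentence.

The finiteness of $p=\pd_RM$ is Theorem \ref{orthogonal} with $X=Y=M$. If $M\ne0$ then $\Ext^p_R(M,R)\ne0$, so the hypothesis of Conjecture \ref{ARC} gives $p=0$. For Conjecture \ref{TC}, take $M=\omega_R$ and recall that $\Ext^i_R(\omega_R,\omega_R)=0$ for $i>0$.
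\end{proof}

Under $(\mathrm D_{a,b})$, finitely many Ext modules suffice. We need a classical fact on Bass numbers.

\begin{lemma}[\cite{FFGR,Ro}]\label{bass}
Let $N$ be a non-zero finite $R$-module. If $\Ext^i_R(k,N)=0$ for some $i>\max\{\depth R,\depth N\}$, then $\id_RN<\infty$.
\end{lemma}

\begin{theorem}\label{effective}
Suppose that $R$ satisfies $(\mathrm D_{a,b})$, and put $\nu=a+w+2$ with $w$ as in \eqref{width}. A finite $R$-module $M$ is free provided that
\begin{itemize}
\item[(i)] $\Ext^i_R(M,R)=0$ for $i=1,\ldots,\nu$, and
\item[(ii)] $\Ext^i_R(M,M)=0$ for $i=a+3,\ldots,\nu$.
\end{itemize}
If $R$ is not Gorenstein, condition {\rm(ii)} can be omitted.
\end{theorem}

\begin{proof}
Assume that $\pd_RM>a$. By (i) and Theorem \ref{window}(ii) with $l=a+3$, we have $\Ext^{a+1}_R(k,R)=0$. Since $a\ge\depth R$ by Theorem \ref{summand}, Lemma \ref{bass} shows that $R$ is Gorenstein. In particular $\dim R\le a$. In the same way, (ii) gives $\Ext^{a+1}_R(k,M)=0$, so $\id_RM<\infty$. Over a Gorenstein ring this implies $\pd_RM\le\depth R\le a$, a contradiction. Hence $\pd_RM\le a$, and (i) forces $M$ to be free.
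\end{proof}

To apply this to the classical families, we recall the known summands.

\begin{lemma}\label{known}
Let $R$ be singular, of depth $t$ and embedding dimension $e$.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 4.1, Proposition 5.10]{DKT})} If $R$ is Burch, then $\Omega^t$ is a direct summand of $\Omega^{t+2}$.
\item[(ii)] {\rm(\cite[Theorem 1.1]{CDEKPU})} If $R$ is Golod, then $\Omega^t$ is a direct summand of $\Omega^{e+1}$.
\item[(iii)] {\rm(\cite{Ta2})} If $R$ is a quasi-fiber product, that is, $\m/(\underline x)$ is decomposable for some regular sequence $\underline x$, then $\Omega^{t+1}$ is a direct summand of $\Omega^{t+2}$.
\end{itemize}
\end{lemma}

\begin{corollary}\label{table}
Let $R$ be singular, of depth $t$ and embedding dimension $e$. A finite $R$-module $M$ is free if $\Ext^i_R(M,M\oplus R)=0$ for $i=1,\ldots,\nu$, where $\nu$ is given by the following table.
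\begin{center}
\begin{tabular}{l|c}
Hypothesis on $R$ & $\nu$\\ \hline
$\Omega^n$ is decomposable & $3n+2$\\
$\Omega^a$ is a direct summand of $\Omega^b$, with $a<b$ & $a+b+2$\\
$R$ is Burch & $2t+4$\\
$R$ is Golod & $t+e+3$\\
$R$ is a quasi-fiber product & $2t+5$
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
Combine Theorem \ref{effective} with Remark \ref{Dexamples} and Lemma \ref{known}.
\end{proof}

\begin{remark}
For a singular Burch ring, Theorem \ref{window}(i) requires $t+2$ consecutive Tor modules to vanish, starting in any degree $l\ge t+3$. The result of \cite{DKT} used in \cite[Lemma 4.2]{HM} has a range of the same length, but requires $l\ge\max\{t+3,2t+1\}$.
\end{remark}

A standard argument extends the main theorem to quotients by regular sequences.

\begin{corollary}\label{deformation}
Suppose that $\widehat R\cong Q/(\underline f)$, where $Q$ is a local ring satisfying the hypothesis of Theorem \ref{main} and $\underline f$ is a $Q$-regular sequence. Then the conclusions of Theorem \ref{main} hold for $R$.
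\end{corollary}

\begin{proof}
We may assume that $R$ is complete. Let $\Ext^i_R(M,M\oplus R)=0$ for $i\gg0$. The complex $R\otimes^{\mathbf L}_QM$ has finitely many non-zero homology modules, each a direct sum of copies of $M$. By adjunction, $\Ext^i_Q(M,M\oplus R)=0$ for $i\gg0$. Nakayama's lemma then gives $\Ext^i_Q(M,Q)=0$ for $i\gg0$, so $\pd_QM<\infty$ by Theorem \ref{main}. Thus $M$ has finite complete intersection dimension over $R$. By \cite[Theorem 4.2]{AB}, such a module has finite projective dimension once $\Ext_R^{2n}(M,M)=0$ for some $n\ge1$.
\end{proof}

\begin{remark}
Theorem \ref{main} does not settle the Gorenstein case of Conjecture \ref{ARC}. Avramov and Veliche \cite{AV} show that $\cS$ is a trivial extension of $\cE$ for large classes of Gorenstein rings. What the theorem says in general is that any counterexample must have this same structure, and that all syzygies of its residue field must be indecomposable.
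\end{remark}

\section{More applications: Socles of small order and polyhedral products}\label{sec-more}

We give two ways to verify the hypothesis of Theorem \ref{main}. The first produces a direct summand. The second produces a non-zero product in $\cN$, and works even when there are no summands.

\subsection{Socle elements of small order}

Rings over which $k$ is a summand of one of its higher syzygies were studied by Lescot \cite{Le}. The criterion below is close in spirit to the conditions on Koszul complexes in \cite{AINS1}.

\begin{proposition}\label{golodquotient}
Let $R\to R'$ be a surjection onto a Golod ring of embedding dimension $e\ge1$. If some $s\in\soc R$ has non-zero image in $R'$, then $k$ is a direct summand of $\Omega^{e+1}$.
\end{proposition}

\begin{proof}
Let $K$ be the Koszul complex on elements of $\m$ that lift a minimal generating set of the maximal ideal of $R'$. Put $K'=K\otimes R'$, and let $\kappa$ be a basis element of $K_e$. The cycle $z=s\kappa$ maps to a non-zero cycle $z'\in K'_e$.

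Golod's minimal resolution $F'$ of $k$ over $R'$ contains $K'$, and part of a basis of $F'$ is mapped by the differential to cycles representing a basis of $H_{\ge1}(K')$; see \cite[Section 5.2]{Av}. Since $H_e(K')$ is the module of cycles of $K'_e$, we get $z'=\partial v$ with $v\notin\m F'_{e+1}$. By minimality of $F'$, this means that $z'\notin\m\,\partial F'_{e+1}$.

Choose $R$-linear chain maps $K\to F\to F'$ compatible with the augmentations to $k$. Their composite differs from $K\to K'\subseteq F'$ by $\partial h+h\partial$ for some homotopy $h$. This difference kills $z$, because $\partial z=0$ and $\partial h(z)=s\,\partial h(\kappa)=0$. So the image $y\in F_e$ of $z$ maps to $z'$. It follows that $y$ lies in $\partial F_{e+1}=\Omega^{e+1}$ but not in $\m\Omega^{e+1}$. Since $\m y=0$, the element $y$ spans a direct summand isomorphic to $k$.
\end{proof}

\begin{corollary}\label{socle}
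Suppose that $\widehat R=S/I$, where $(S,\n)$ is regular of dimension $e\ge1$ and $I\subseteq\n^v$ for some $v\ge2$. If
$$\soc R\not\subseteq\m^{2v-2},$$
then $R$ is uniformly dominant, and a finite $R$-module $M$ is free whenever $\Ext^i_R(M,M\oplus R)=0$ for $i=1,\ldots,e+3$.
\end{corollary}

\begin{proof}
The ring $R'=R/\m^{2v-2}$ is Golod; see \cite[Section 6]{RS}. Indeed, its Koszul homology in positive degrees is represented by cycles with coefficients in $\m^{v-1}R'$, and any two such cycles have zero product. By Proposition \ref{golodquotient}, $k$ is a summand of $\Omega^{e+1}$. Now apply Theorem \ref{summand} and Corollaries \ref{dominant} and \ref{table}.
\end{proof}

\begin{example}
Let $J\subseteq k[[t_1,\ldots,t_r]]$ be any ideal generated by cubic forms. Put $R=S/I$, where $S=k[[x,y,z,t_1,\ldots,t_r]]$ and
$$I=(x^3,y^3,z^3,x^2y,y^2z,z^2x)+xy(t_1,\ldots,t_r)+JS.$$
The element $xyz$ lies in $\soc R$ but not in $\m^4$, so Corollary \ref{socle} applies with $v=3$.

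There is no socle in degrees at most $2$, so $\n(I:\n)\subseteq I\cap\n^4=\n I$, and $R$ is not Burch. It has depth zero and no quadratic relations, so it is not a quasi-fiber product. It is not Golod if the Koszul homology of the retract $k[[t_1,\ldots,t_r]]/J$ has a non-zero product in positive degrees.
\end{example}

\subsection{Polyhedral products}

Let $\Delta$ be a simplicial complex with vertices $1,\ldots,n$. For each vertex $j$, let $A_j\ne k$ be a finitely generated positively graded $k$-algebra with $(A_j)_0=k$ and irrelevant ideal $\m_j$. The \emph{polyhedral product} of the $A_j$ over $\Delta$ is
$$A=(A_1\otimes_k\cdots\otimes_kA_n)\Big/\Big(\prod_{j\in\tau}\m_j\ :\ \tau\notin\Delta\Big).$$
If $\Delta$ consists of two points this is a fiber product, and if every $A_j$ is $k[t]$ it is a Stanley-Reisner ring. Each $A_j$ is an algebra retract of $A$. The description of $A$ as a limit over the faces of $\Delta$, used below, is familiar from toric topology; see \cite{NR}.

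\begin{theorem}\label{polyhedral}
Let $R$ be the localization of $A$ at its irrelevant ideal $A_+$. Suppose that $H^*(\Delta;k)$ contains two classes of positive degree with non-zero cup product. Then $\cN^2\ne0$. Consequently, Conjectures \ref{ARC} and \ref{TC} hold for $R$, whatever the algebras $A_j$.
\end{theorem}

\begin{proof}
We construct multiplicative classes $\theta(z)\in\cS$ for cocycles $z$ on $\Delta$, show that they lie in $\cN$, and show that they are non-zero.

\smallskip
\emph{Step 1: construction.} Let $(L_\sigma)$ be a diagram of $A$-modules indexed by the non-empty faces of $\Delta$, with maps $L_\sigma\to L_\tau$ for $\tau\subseteq\sigma$. Let $C(L)$ be the usual cochain complex computing its derived limit:
$$C(L)^p=\prod_{\sigma_0\subsetneq\cdots\subsetneq\sigma_p}L_{\sigma_0}.$$
For the constant diagram, $C(k)$ is the cochain algebra of the barycentric subdivision of $\Delta$. The cup product makes every $C(L)$ a right DG module over $C(k)$. This action is $A$-linear and natural in $L$.

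Take for $L_\sigma$ the irrelevant ideal of the quotient $A_\sigma=\bigotimes_{j\in\sigma}A_j$ of $A$. As vector spaces,
$$A_+=\bigoplus_{\emptyset\ne\tau\in\Delta}\m^\tau\quad\mbox{and}\quad L_\sigma=\bigoplus_{\emptyset\ne\tau\subseteq\sigma}\m^\tau,\quad\mbox{where}\quad\m^\tau=\bigotimes_{j\in\tau}\m_j.$$
The $\tau$-component of $C(L)$ is the cochain complex, with coefficients in $\m^\tau$, of the poset of faces containing $\tau$. This poset has a least element, so the natural map $A_+\to C(L)$ is a quasi-isomorphism.

Multiplication by a cocycle $z\in C(k)^i$ therefore defines $\theta(z)\in\Ext^i_A(A_+,A_+)$, of internal degree zero, and $\theta(zz')=\pm\theta(z')\theta(z)$. After localizing, the isomorphism $\pi_1\colon k\to\m[1]$ in $\Dsg(R)$ lets us view $\theta(z)$ as an element of $\cS^i$.

\smallskip
\emph{Step 2: if $i>0$, then $\theta(z)\in\cN$.} We may take $F$ to be the localization of a graded resolution over $A$. The groups in \eqref{colim} that compute $\cS$ are killed by $A_+$, so localization does not change them. Hence $\cS$ has an internal grading, compatible with products, for which $\cE$ and $\cN$ are homogeneous. For $i>0$ the module $F_i$ is generated in positive degrees, so $\cE^i$ has no component of internal degree zero. The claim follows from the equality $\cS=\cE+\cN$. (Here $R$ is singular, since $\Delta$ is not a simplex and so $\operatorname{gr}_\m R$ is not a domain.)

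\smallskip
\emph{Step 3: if $i>0$ and $[z]\ne0$, then $\theta(z)\ne0$ in $\cS$.} Suppose that $\theta(z)=0$ in $\cS$. Let $\rho$ be the composite
$$A_+\xrightarrow{\ \theta(z)\ }A_+[i]\longrightarrow A[i],$$
and use the same letter for its localization. By \eqref{colim}, the morphism $\theta(z)[1]\circ\pi_1\colon k\to F_{\ge1}[i]$ becomes zero in $F_{\ge b}[i]$ for some $b\ge1$. Composing with $\delta_b$, we see that
$$k\xrightarrow{\ \rho[1]\circ\pi_1\ }R[i+1]\longrightarrow F_{<b}[i+1]$$
is zero. By \eqref{kunneth}, the inclusion $R\subseteq F_{<b}$ induces an injection on $\Ext_R(k,-)$, so $\rho[1]\circ\pi_1=0$. Now $\pi_1$ induces an isomorphism $\Ext^i_R(\m,R)\cong\Ext^{i+1}_R(k,R)$, and this group equals $\Ext^i_A(A_+,A)$. Hence $\rho=0$ over $A$.

For each $j$ choose $a_j\in\m_j\setminus\m_j^2$ and a $k$-algebra map $A_j\to k[t_j]/(t_j^2)$ sending $a_j$ to $t_j$. The rings $B_\sigma=\bigotimes_{j\in\sigma}k[t_j]/(t_j^2)$ then form a diagram of $A$-algebras. Let $\zeta\colon A\to C(B)[i]$ be the $A$-linear map sending $1$ to the cocycle $z$, viewed with coefficients in $k\subseteq B_\sigma$. By naturality of the cup product, the restriction of $\zeta$ to $A_+$ is, up to sign, the composite of $\rho$ with the unit map $A[i]\to C(B)[i]$. It is therefore zero in the derived category, so $\zeta$ factors through $A\to k$.

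Restrict scalars along the map $T=k[t_1,\ldots,t_n]\to A$ with $t_j\mapsto a_j$. We find that $[z]$ lies in the image of
$$\Ext^i_T(k,C(B))\longrightarrow H^i(C(B)).$$
This map is $\mathbb Z^n$-graded. The multidegree zero part of $C(B)$ is $C(k)$, so $[z]$ is a non-zero class of multidegree zero.

On the other hand, $\Ext_T(k,B_\sigma)$ is the cohomology of a tensor product of Koszul complexes, one for each variable. For $j\in\sigma$, the $j$th factor in degree zero is the bijection $k\to kt_j$ given by multiplication by $t_j$. As $\sigma\ne\emptyset$, it follows that $\Ext_T(k,B_\sigma)$ vanishes in multidegree zero. The same then holds for the bounded complex $C(B)$, which is a contradiction.

\smallskip
Finally, choose cocycles $z,z'$ of positive degree with $[z][z']\ne0$. By Steps 1--3, $\theta(z')\theta(z)=\pm\theta(zz')$ is a non-zero element of $\cN^2$. Corollary \ref{structure}(iv) and Theorem \ref{main} complete the proof.
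\end{proof}

The next example shows that Theorem \ref{main} is strictly stronger than its special case $\cN=\cS$, already for Artinian rings.

\begin{example}\label{torus}
Let $\Delta$ be a flag triangulation of the two-dimensional torus, for instance the barycentric subdivision of any triangulation. Take $A_j=k[t_j]/(t_j^2)$, so that
$$R=k[t_1,\ldots,t_n]\big/\big(t_1^2,\ldots,t_n^2,\ t_it_j:\{i,j\}\notin\Delta\big).$$
Theorem \ref{polyhedral} gives $\cN^2\ne0$. We show that $\cN\ne\cS$.

The ring $R$ is Koszul \cite{Fr}, and
$$\cE=k\langle\xi_1,\ldots,\xi_n\rangle\big/\big(\xi_i\xi_j+\xi_j\xi_i:\{i,j\}\mbox{ an edge of }\Delta\big).$$
Call the sum of the cohomological and internal degrees the \emph{weight}; then $\cE$ has weight zero. The module $\Ext_R(k,R)$ is the cohomology of $\cE\otimes_kR$ with differential $u\otimes r\mapsto\sum_ju\xi_j\otimes t_jr$. Its part of weight $p$ is the cohomology at $\cE\otimes_kR_p$. We claim that it vanishes for $p=0,1$.

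Up to signs, $\cE$ has as a basis the partially commutative monoid defined by the edges of $\Delta$. This monoid is cancellative, and an element that can end in either of two commuting letters ends in their product \cite{CF}. So right multiplication by $\xi_j$ is injective, which settles $p=0$. Moreover, $\cE\xi_i\cap\cE\xi_j=\cE\xi_i\xi_j$ for each edge $\{i,j\}$. If $\sum_ju_j\otimes t_j$ is a cycle, then $u_i\xi_j+u_j\xi_i=0$ for each edge. Hence $u_i=v_{ij}\xi_i$ and $u_j=v_{ij}\xi_j$ for some $v_{ij}\in\cE$. Since $\Delta$ is connected, cancellation shows that all the $v_{ij}$ equal a single element $v$. The cycle is then the boundary of $v\otimes1$, which settles $p=1$.

The complex $F_{<b}$ is built from the complexes $R(-p)[p]$, so $\Ext_R(k,F_{<b})$ also lies in weights at least $2$. By \eqref{triangle} and \eqref{colim}, every homogeneous element of $\cS$ of weight at most $0$ therefore comes from $\cE$. So $\cS$ has no negative weights, and $\cS^{<0}$ lies in positive weights. Thus $\cN$ lies in positive weights, and $\cN\ne\cS$.

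By Theorem \ref{summand}, $R$ satisfies no condition $(\mathrm D_{a,b})$. All syzygies of $k$ are therefore indecomposable, and none is a summand of another. By Lemma \ref{known}, $R$ is not Burch, not Golod, and not a quasi-fiber product. Yet Theorem \ref{main} applies to $R$. So does Corollary \ref{Gregular}, since each triangle of $\Delta$ contributes a socle element and $R$ is not Gorenstein.
\end{example}

Our proofs of dominance and of Tor-friendliness use $\cN=\cS$ or $(\mathrm D_{a,b})$, which leaves the following problem.

\begin{question}
Is every local ring with $\cN^2\ne0$ Tor-friendly? Is the ring of Example \ref{torus} dominant?
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} M. Auslander, I. Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. 52 (1975).

\bibitem{Av} L. L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998.

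\bibitem{AB} L. L. Avramov, R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

\bibitem{ABS} L. L. Avramov, R.-O. Buchweitz, L. M. \c{S}ega, \emph{Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa}, J. Pure Appl. Algebra 201 (2005).

\bibitem{AINS1} L. L. Avramov, S. B. Iyengar, S. Nasseh, S. Sather-Wagstaff, \emph{Homology over trivial extensions of commutative DG algebras}, Comm. Algebra 47 (2019).

\bibitem{AINS2} L. L. Avramov, S. B. Iyengar, S. Nasseh, K. Sather-Wagstaff, \emph{Persistence of homology over commutative noetherian rings}, J. Algebra 610 (2022).

\bibitem{AV} L. L. Avramov, O. Veliche, \emph{Stable cohomology over local rings}, Adv. Math. 213 (2007).

\bibitem{BC} D. J. Benson, J. F. Carlson, \emph{Products in negative cohomology}, J. Pure Appl. Algebra 82 (1992).

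\bibitem{CF} P. Cartier, D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{CDEKPU} D. T. Cuong, H. Dao, D. Eisenbud, T. Kobayashi, C. Polini, B. Ulrich, \emph{Syzygies of the residue field over Golod rings}, arXiv:2408.13425.

\bibitem{CK} D. T. Cuong, T. Kobayashi, \emph{On direct summands of syzygies of the residue field of a local ring}, arXiv:2510.24220.

\bibitem{DKT} H. Dao, T. Kobayashi, R. Takahashi, \emph{Burch ideals and Burch rings}, Algebra Number Theory 14 (2020).

\bibitem{Fe} L. Ferraro, \emph{On a question of Takahashi concerning direct summands of syzygies}, arXiv:2611.01630.

\bibitem{FFGR} R. Fossum, H.-B. Foxby, P. Griffith, I. Reiten, \emph{Minimal injective resolutions with applications to dualizing modules and Gorenstein modules}, Publ. Math. IH\'ES 45 (1975).

\bibitem{Fr} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. 37 (1975).

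\bibitem{HM} R. Holanda, C. B. Miranda-Neto, \emph{Vanishing of (co)homology, freeness criteria, and the Auslander-Reiten conjecture for Cohen-Macaulay Burch rings}, arXiv:2212.05521.

\bibitem{Jo} D. A. Jorgensen, \emph{A generalization of the Auslander-Buchsbaum formula}, J. Pure Appl. Algebra 144 (1999).

\bibitem{KM} T. Kobayashi, Y. Mifune, \emph{Uniform dominance of Golod local rings}, arXiv:2611.28910.

\bibitem{KT} T. Kobayashi, R. Takahashi, \emph{On the ubiquity of uniformly dominant local rings}, arXiv:2603.10810.

\bibitem{Le} J. Lescot, \emph{Asymptotic properties of Betti numbers of modules over certain rings}, J. Pure Appl. Algebra 38 (1985).

\bibitem{Ma} A. Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra 110 (1996).

\bibitem{NT} S. Nasseh, R. Takahashi, \emph{Local rings with quasi-decomposable maximal ideal}, Math. Proc. Cambridge Philos. Soc. 168 (2020).

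\bibitem{NR} D. Notbohm, N. Ray, \emph{On Davis-Januszkiewicz homotopy types I; formality and rationalisation}, Algebr. Geom. Topol. 5 (2005).

\bibitem{OAI} OpenAI, \emph{An explicit counterexample to the Auslander-Reiten conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Ro} P. Roberts, \emph{Two applications of dualizing complexes over local rings}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

\bibitem{RS} M. E. Rossi, L. M. \c{S}ega, \emph{Poincar\'e series of modules over compressed Gorenstein local rings}, Adv. Math. 259 (2014).

\bibitem{Ta1} R. Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023).

\bibitem{Ta2} R. Takahashi, \emph{Uniformly dominant local rings and Orlov spectra of singularity categories}, arXiv:2412.00669.

\end{thebibliography}

\end{document}
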